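\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm e}
\newcommand{\ti}{\mathrm i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\al}{\alpha}
\newcommand{\av}{\alpha^\vee}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon_\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Theta functions related to the eight-vertex model]
{Theta functions related to the supersymmetric eight-vertex model. Arbitrary root systems and twists.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren's special polynomials for the supersymmetric eight-vertex model rest on a dimension formula for certain spaces of theta functions in one variable, twisted by a cubic root of unity. We extend this formula to all root systems and to all twists that are not fixed by a reflection. At positive level it holds for every modulus, and the condition on the twist is necessary. At level zero it holds outside a discrete set of moduli, which can be non-empty already for Rosengren's spaces.
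\end{abstract}

\maketitle

\section{Introduction}

Several families of polynomials have been found in elliptic lattice models at $\Delta=\pm1/2$, see for instance \cite{bm,r0,zj}. Rosengren \cite{r1} unified them in a family $T_n^{(\mathbf k)}$, where $\mathbf k\in\Z^4$ and $m=2n-\sum_jk_j\geq0$. It is built from spaces $\Theta_n^{\mathbf k}$ of theta functions with prescribed behaviour at the half-periods. His main theorem \cite[Thm.~2.4, Cor.~3.9]{r1} says that $\dim\Theta_n^{\mathbf k}=m$ or, equivalently, that $T_n^{(\mathbf k)}\not\equiv0$. The Schr\"odinger equation of \cite{r2} and the Painlev\'e tau functions of \cite{r3} both depend on this fact.

The proof in \cite{r1} uses recursions for special values of symplectic characters, and is tied to one variable and to cubic roots of unity. Since it consists of a computation at a cusp, it gives the dimension for generic values of the modulus $\tau$.

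In the present paper, we determine the range of validity of this dimension formula. We attach a space of theta functions to any root system, with arbitrary integer multiplicities and an arbitrary character of the period lattice, called the twist. Rosengren's spaces arise in rank one, for twists of order $3$ or $6$. Our main result is Theorem \ref{main}. At positive level, the dimension is given by one closed formula, for all multiplicities and all $\tau$, if and only if no reflection fixes the twist. At level zero, which is the case related to Painlev\'e VI, the same condition gives the formula outside a discrete set of moduli. In higher rank the defining conditions are overdetermined, so even the existence of non-zero elements needs proof.

For the remaining twists and positive level, Theorem \ref{red} shows that only the roots whose reflections fix the twist affect the dimension. We evaluate that dimension in rank one, but not in general.

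Our local conditions are the quasi-invariance conditions of Chalykh and Veselov \cite{cv}. Twisted quasi-invariant polynomials were introduced in \cite{bef}, and untwisted elliptic quasi-invariants of rank one in \cite{br}. At level zero, our spaces contain the Bloch eigenfunctions studied by Chalykh, Etingof and Oblomkov \cite{ceo}. Several ideas in the proofs are borrowed. Etingof and Kirillov \cite{ek} diagonalized our heat operator on formal Weyl-invariant theta functions. Our wall-crossing formula is an affine version of a property of Baker--Akhiezer functions \cite{cv,c}, and the removal of apparent poles is modelled on the theory of Harish-Chandra series \cite{ho}. The convexity argument at level zero is related to the use of Newton polytopes in \cite{c}. A heat equation is used to exclude exceptional moduli in \cite[Lemma 5.2]{r1}, for $\mathbf k=(n,n,0,-1)$. Finally, Theorem \ref{red} is analogous to the fact that a block of category $\mathcal O$ is governed by its integral root system \cite{s}.

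The results are stated in \S\ref{sts}. We treat positive level in \S\ref{cusp} and level zero in \S\ref{zero}. In \S\ref{comp}, we return to the spaces of \cite{r1}.

\section{Preliminaries}

\subsection{Notation}
We write $\e(x)=e^{2\pi\ti x}$, and $\tau$ is a point in the upper half-plane. Let $V\neq0$ be a Euclidean space. Its inner product is extended bilinearly to $V_\CC$, and $|z|^2=\ip zz$. Let $R\subset V$ be a reduced crystallographic root system, not necessarily spanning $V$, with coroots $\av=2\al/|\al|^2$, reflections $\sigma_\al$ and Weyl group $W$. Let $L\subset V$ be a full lattice containing the coroots, whose dual lattice $L^*$ contains $R$. We put $\ep=2$ if $\ip\al L=\Z$ and $\ep=1$ if $\ip\al L=2\Z$. Thus, $j\al/2\in L^*$ if and only if $j\in\ep\Z$.

A \emph{level} is a number $m\geq0$ with $mL\subseteq L^*$. When $m=0$, we assume that $R$ spans $V$. We write $M_\al=m|\av|^2$. Since $M_\al\al/2=m\av\in L^*$, we have $M_\al\in\ep\Z$. For $a,b\in V_\CC$, let
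$$R_a=\{\al\in R;\ \sigma_\al a-a\in L^*\}=\{\al\in R;\ 2\ip a\av\in\ep\Z\},\qquad R_{a,b}=R_a\cap R_b.$$

For $\al\in R$ and $r,s\in\Z$, the \emph{mirror} $(\al,r,s)$ is the hyperplane $\ip\al z=r+s\tau$ in $V_\CC$. A \emph{multiplicity} is a function $k(\al,r,s)\in\Z_{\geq0}$ on the mirrors, which is invariant under translations by $L+\tau L$, and under each $\sigma_\al$ such that $k(\al,\cdot,\cdot)\not\equiv0$. The main examples are the $W$-invariant ones. We obtain new multiplicities $k^a$ and $k^{a,b}$ from $k$ by changing its values to zero for $\al\notin R_a$ and for $\al\notin R_{a,b}$, respectively.

\subsection{Spaces of theta functions}\label{sts}
A meromorphic germ at $u=0$ is of \emph{class} $k$ if it belongs to
$$\mathcal M_k=u^{-k}\CC\{u^2\}+u^{k+1}\CC\{u^2\}.$$
For $k\geq 0$, this space contains $u^k\CC\{u\}$. It is preserved by $\partial_u^2-k(k+1)u^{-2}$ and by multiplication with even holomorphic germs. For $v\in V$, let
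$$(T_vf)(z)=\e\big(m\ip vz+m\tau|v|^2/2\big)f(z+\tau v).$$
We define $\Theta_m^k(a,b;\tau)$ as the space of meromorphic functions on $V_\CC$ that are holomorphic off the mirrors, satisfy
\begin{equation}\label{qp}
f(z+v)=\e(\ip av)f(z),\qquad T_vf=\e(\ip bv)f,\qquad v\in L,
\end{equation}
and are such that, for generic $z_0$ in each mirror $(\al,r,s)$,
\begin{equation}\label{qi}
\e(sM_\al u/2)\,f(z_0+u\av)\in\mathcal M_{k(\al,r,s)}.
\end{equation}
Given \eqref{qp}, the condition \eqref{qi} at one mirror implies it at all translates by $L+\tau L$. We call $(a,b)$ the \emph{twist}. For $k=0$ and $m>0$ we recover the classical theta functions, which form a space of dimension $[L^*:mL]$.

\begin{theorem}\label{main}
Let $k$ be a $W$-invariant multiplicity.
\begin{enumerate}
\item[(a)] If $R_{a,b}=\emptyset$ and $m>0$, then $\dim\Theta_m^k(a,b;\tau)=[L^*:mL]$ for every $\tau$.
\item[(b)] If $R_{a,b}=\emptyset$, then $\Theta_0^k(a,b;\tau)=0$ for all $\tau$ outside a discrete set.
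\item[(c)] If $R_{a,b}\neq\emptyset$ and $m>0$, then, for every $\tau$, $\dim\Theta_m^k(a,b;\tau)$ is unbounded as a function of $k$.
\end{enumerate}
\end{theorem}

For instance, let $R=C_\ell$ and $L=\Z^\ell$ with $\ell\geq2$. Then $k$ consists of five integers, the couplings of the Inozemtsev model. The dimension is $m^\ell$ as soon as the $2\ell$ points $\pm(a_j,b_j)$ are distinct modulo $\Z^2$ (and $\tau$ is generic if $m=0$).

Part (a) is a special case of the following result.

\begin{theorem}\label{red}
For $m>0$ and any multiplicity and twist, $\dim\Theta_m^k(a,b;\tau)$ is independent of $\tau$ and equal to $\dim\Theta_m^{k^{a,b}}(a,b;\tau)$.
\end{theorem}

Theorem \ref{red} and Theorem \ref{main}(c) are proved in \S\ref{proofs}, and Theorem \ref{main}(b) in \S\ref{zero}.

\subsection{Walls and Fourier expansions}\label{walls}
A \emph{wall} is a pair $h=(\al,s)\in R\times\Z$. We identify it with the zero set in $V$ of $\beta_h(y)=(\ip\al y-s)/2$, oriented by the sign of $\beta_h$. The walls cut $V$ into open \emph{alcoves}. A \emph{crossing} $(C,h,C')$ consists of two alcoves with a common facet in $h$, where $\beta_h>0$ on $C$.

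Given $h$, we use as coordinates on $V_\CC$ the projection $z^\perp$ of $z$ to $\al^\perp$ and $u=(\ip\al z-s\tau)/2$. We write $w=w_h=\e(u)$. The mirrors $(\al,r,s)$ lie at $w=1$ and $w=-1$, with multiplicities $k_h=k(\al,0,s)$ and $k_h'=k(\al,1,s)$. These are equal if $\ep=2$, so
$$D_h=(1-w)^{k_h+1}(1+w)^{k_h'+1},\qquad
U_h=-\frac{k_h(k_h+1)w}{(1-w)^2}+\frac{k_h'(k_h'+1)w}{(1+w)^2}$$
are functions of $w^{\ep}$. For an alcove $C$, let
$$\delta_C=\prod_{\beta_h>0\text{ on }C}D_h,\qquad U=\sum_{\beta_h>0\text{ on }C}|\av|^{-2}U_h.$$
Reversing $h$ preserves $U_h$ and multiplies $D_h$ by a monomial. Hence $U$ is independent of $C$ and periodic under $L+\tau L$, and the entire functions $\delta_C$ differ by monomial factors.

At a crossing, the functions
\begin{equation}\label{rest}
\delta'=\delta_C/D_h,\qquad U'=U-|\av|^{-2}U_h
\end{equation}
are built from the walls that are positive on both $C$ and $C'$. Unless $k_h=k_h'=0$, the reflection in $h$ permutes these walls and preserves their multiplicities. In that case $\delta'$ and $U'$ are even and one-periodic in $u$, and so even also about $u=1/2$.

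Fix an alcove $C_0$ and write $F=\delta_{C_0}f$. Since $\delta_C(z+\tau v)=\delta_{C-v}(z)$, the relations \eqref{qp} take the form
\begin{equation}\label{Fqp}
F(z+v)=\e(\ip av)F(z),\qquad F(z+\tau v)=c_v\,\e(-\ip{Bv}z-d_v\tau)F(z).
\end{equation}
Here $c_v$ is a non-zero constant, $Bv=mv+\sum_\al n_\al\ip\al v\al$ with $n_\al>0$, and $d_v\in\frac12\Z$ differs from $\ip{Bv}v/2$ by a linear function. As $B$ is positive definite, the entire solutions of \eqref{Fqp} have the basis
$$\vartheta_i=\sum_{v\in L}c_v^{-1}\e\big(\ip{\la_i+Bv}z+(d_v+\ip{\la_i}v)\tau\big),$$
where $\la_i$ runs through representatives of $(a+L^*)/BL$.

Let $F=\sum_ix_i\vartheta_i$ and consider a crossing. The function $f$ satisfies \eqref{qi} at the mirrors $w_h=\pm1$ if and only if $\delta'f=\delta_Cf/D_h$ does. This means that finitely many constant linear combinations of the $u$-derivatives of $\e(sM_\al u/2)\delta_Cf$ vanish, at $u=0$ or at $u=1/2$. We take Fourier coefficients in $z^\perp$ and collect the resulting equations for all crossings. This gives a matrix $A(\tau)$, with finitely many columns and holomorphic entries, such that
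\begin{equation}\label{ker}
\Theta_m^k(a,b;\tau)\simeq\operatorname{Ker}A(\tau).
\end{equation}

\subsection{The heat equation}
Let
$$\mathcal H=\mathcal H_0+U,\qquad \mathcal H_0=-\frac1{4\pi^2}\Delta_z-\frac m{\pi\ti}\frac\partial{\partial\tau},$$
where $\Delta_z$ is the Laplacian. The operator $\mathcal H_0$ commutes with $T_v$ for all $v\in V$, and $\mathcal H$ does so for $v\in L$.

\begin{proposition}\label{heat}
If $m>0$, then $\dim\Theta_m^k(a,b;\tau)$ is independent of $\tau$.
\end{proposition}

\begin{proof}
Let $f_0\in\Theta_m^k(a,b;\tau_0)$. As $m\neq0$, there is a unique formal solution $f=\sum_{n\geq0}f_n(z)(\tau-\tau_0)^n$ of $\mathcal Hf=0$ with initial value $f_0$. The $f_n$ are meromorphic, with poles only on the mirrors for $\tau_0$. By uniqueness, $f$ satisfies \eqref{qp}.

Fix a mirror $(\al,r,s)$, with multiplicity $k$. The series $g=T_{s\av/2}f$ solves the heat equation with potential $U(z+\tau s\av/2)$, for which the mirror has become the fixed hyperplane $\ip\al z=r$. Near a generic point, write $z=z_0+u\av$ with $z_0$ in this hyperplane. Then $\partial_\tau g$ is obtained from $g$ using $\partial_u^2-k(k+1)u^{-2}$, derivatives in $z_0$, and multiplication by a holomorphic function, which is even in $u$ if $k>0$. By induction, all Taylor coefficients of $g$ in $\tau$ are of class $k$.

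It follows that the Taylor coefficients of $\delta_{C_0}f$ are holomorphic outside codimension two, and hence entire. By \eqref{Fqp}, $\delta_{C_0}f=\sum_ix_i\vartheta_i$ with $x_i\in\CC[[\tau-\tau_0]]$, and the property of $g$ just proved says that $Ax=0$. Thus, any basis of $\operatorname{Ker}A(\tau_0)$ lifts to independent solutions over $\CC((\tau-\tau_0))$. The generic rank of $A$ is therefore at most, and hence equal to, its rank at $\tau_0$.
\end{proof}

\subsection{Modularity}
\begin{lemma}\label{mod}
The map $f\mapsto\tilde f(z)=\e(m\tau|z|^2/2)f(\tau z)$ is an isomorphism from $\Theta_m^k(a,b;\tau)$ to $\Theta_m^{\tilde k}(b,-a;-1/\tau)$, where $\tilde k(\al,s,-r)=k(\al,r,s)$.
\end{lemma}

\begin{proof}
The relations \eqref{qp} follow by substitution. If $\ip\al{\tau z_0}=r+s\tau$, then $z_0$ lies on the mirror $(\al,s,-r)$ for $-1/\tau$, and $m\tau\ip{z_0}\av=M_\al(r+s\tau)/2$. Hence $\e(-rM_\al u/2)\tilde f(z_0+u\av)$ is a non-zero constant times
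$$\e(M_\al\tau u^2/2)\,\e(sM_\al\tau u/2)\,f(\tau z_0+\tau u\av),$$
so the conditions \eqref{qi} correspond.
\end{proof}

\section{The cusp $\tau=\ti\infty$}\label{cusp}

In this section we replace theta functions by their expansions at the cusp, one for each alcove. We then construct an isomorphism that removes the roots outside $R_a$.

\subsection{Formal theta functions}\label{formal}
Let $\Omega\subset\CC$ be the $\mathbb Q$-span of $1$ and $\ip aL$. Choose $c\in\mathbb R$ so that $\ord d=\operatorname{Re}d+c\operatorname{Im}d$ is injective on $\Omega$. Let $\K$ be the field of formal series $\sum_{d\in\Omega}x_d\,\e(d\tau)$ with finitely many terms below each value of $\ord d$.

An \emph{exponent} is a pair $\mu=(\la,d)\in(a+L^*)\times\Omega$. We write
$$X^\mu=\e(\ip\la z+d\tau),\qquad \mu(y)=\ord(\ip\la y+d),\quad y\in V,$$
and use the same notation for elements of $Q=L^*\times\frac12\Z$. In particular, $\beta_h=(\al/2,-s/2)$ and $\ep\beta_h\in Q$. Let $Q_C$ consist of the elements of $Q$ that are non-negative on $C$. The functions $\delta_C^{\pm1}$ and $U$ have expansions supported in $Q_C$.

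Let $\mathcal F_C$ be the $\K$-vector space of series $\sum x_\mu X^\mu$ supported in a set $\Sigma+Q_C$, where $\{\mu\in\Sigma;\,\mu(y)\leq t\}$ is finite for all $y\in V$ and $t\in\mathbb R$. An affine function that is non-negative on a ball has its gradient bounded in terms of its value at the centre. Hence, for $y\in C$, the same finiteness holds for $\Sigma+Q_C$. It follows that any operator
\begin{equation}\label{tri}
X^\mu\mapsto\sum_{\beta\in Q_C}x_\beta(\la)X^{\mu+\beta}
\end{equation}
acts $\K$-linearly on $\mathcal F_C$, and has an inverse of the same form if $x_0$ never vanishes. We call such operators \emph{triangular}.

Consider a crossing $(C,h,C')$. A \emph{string} is a coset $\mu+\ep\Z\beta_h$. Its \emph{height} is $\mu(y)$, where $y$ is a point of the common facet, chosen so that distinct strings have distinct heights. The gradient bound, applied inside the wall, shows that $\Sigma+Q_C$ meets finitely many strings below each height. On each string, an element of $\mathcal F_C$ has the form $X^\mu g(w)$, with $g$ a formal Laurent series in $w^{\ep}$. For $\mathcal F_{C'}$, it is a Laurent series in $w^{-\ep}$. In view of \eqref{qi}, we identify $X^\mu g(w)$ with $w^{\nu}g(w)$, where $w^\nu=\e(\nu u)$ and
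$$\nu=\nu_h(\mu)=\ip\la\av+sM_\al/2.$$
Note that
\begin{equation}\label{int}
2\nu_h(\mu)\in\ep\Z\quad\Longleftrightarrow\quad\al\in R_a.
\end{equation}

Let $\mathcal R_h(\nu)$ be the space of functions $w^\nu g(w)$ that are of class $k_h$ at $u=0$ and of class $k_h'$ at $u=1/2$, with $D_hg$ a Laurent polynomial in $w^{\ep}$. We say that $f\in\mathcal F_C$ and $f'\in\mathcal F_{C'}$ \emph{match} if, on each string, they are the expansions at $w=0$ and $w=\infty$ of one element of $\mathcal R_h(\nu)$. This implies $D_hf=D_hf'$. Matching is preserved under multiplication by $(\delta')^{\pm1}$ and $U'$. If $k_h=k_h'=0$ this is clear, since matching then means equality. Otherwise, it holds because each string of these series is an even trigonometric polynomial in $u$, see \eqref{rest}.

Let $\hat\Theta_m^k(a,b)$ be the space of families $f_C\in\mathcal F_C$ that match at all crossings and satisfy $T_vf_C=\e(\ip bv)f_{C-v}$ for $v\in L$.

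\begin{lemma}\label{gen}
For $\tau$ outside a discrete set, $\dim\Theta_m^k(a,b;\tau)=\dim_\K\hat\Theta_m^k(a,b)$.
\end{lemma}

\begin{proof}
If $(f_C)\in\hat\Theta_m^k(a,b)$, then $F=\delta_{C_0}f_C$ is independent of $C$, since at each crossing $\delta_{C_0}$ is a monomial times $D_h\delta'$. It satisfies \eqref{Fqp}, so $F=\sum_ix_i\vartheta_i$ with $x_i\in\K$. Conversely, such an $F$ defines a family with the required quasi-periodicity. It matches at a crossing if and only if the two expansions of $\delta'f=\delta_Cf/D_h$ do. In the corresponding equations of $Ax=0$, the coefficient of each $\e(d\tau)$ involves exactly one string, and these coefficients vanish precisely when all strings lie in $\mathcal R_h(\nu)$. Hence $\hat\Theta_m^k(a,b)$ is the kernel of $A$ over $\K$.

The minors of $A$ are absolutely convergent series in $\K$. If such a series is formally non-zero, its first term dominates along the ray $\tau=t(c+\ti)$, $t\to\infty$. Thus the rank of $A$ over $\K$ is its generic rank, and we conclude by \eqref{ker}.
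\end{proof}

\subsection{Functions related to a single wall}
We have $\mathcal H_0X^\mu=E(\mu)X^\mu$, where $E(\mu)=|\la|^2-2md$. The quantity $E-|\av|^{-2}\nu_h^2$ is constant on each string. Hence the operator $\mathcal H_h=\mathcal H_0+|\av|^{-2}U_h$ acts on a string as $|\av|^{-2}\mathcal L_h$ plus this constant, where
$$\mathcal L_h=(w\partial_w)^2+U_h=-\frac{\partial_u^2}{4\pi^2}+\frac{k_h(k_h+1)}{4\sin^2\pi u}+\frac{k_h'(k_h'+1)}{4\cos^2\pi u}.$$
This operator preserves $\mathcal R_h(\nu)$. We recall the classical construction of its eigenfunctions. The Darboux transformation
$$A_{k,k'}=2w\partial_w+k\,\frac{1+w}{1-w}+k'\,\frac{1-w}{1+w}$$
intertwines the operators with parameters $(k-1,k'-1)$ and $(k,k')$, and the parameter values $-1$ and $0$ give the same operator. Write $x^+=\max(x,0)$ and $K=\max(k_h,k_h')$. Let
$$\varphi_\nu=A_0A_1\dotsm A_{K-1}w^\nu,\qquad A_i=A_{(k_h-i)^+,(k_h'-i)^+},$$
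and let $J_h\subset\ep\Z_{>0}$ consist of the numbers $(k_h-i)^++(k_h'-i)^+$, $0\leq i<K$. Then $\mathcal L_h\varphi_\nu=\nu^2\varphi_\nu$ and
\begin{equation}\label{ends}
w^{-\nu}\varphi_\nu\big|_{w=0}=\prod_{j\in J_h}(2\nu+j),\qquad
w^{-\nu}\varphi_\nu\big|_{w=\infty}=\prod_{j\in J_h}(2\nu-j).
\end{equation}
In particular, $\varphi_\nu\neq0$. The even and odd parts of $\varphi_\nu$ at $u=0$ are eigenfunctions, so each is zero or starts with $u^{-k_h}$ or $u^{k_h+1}$. Arguing in the same way at $u=1/2$, we see that $\varphi_\nu\in\mathcal R_h(\nu)$.

\begin{lemma}\label{one}
If $2\nu\notin\ep\Z$, then $(\varphi_{\nu+j})_{j\in\ep\Z}$ is a basis of $\mathcal R_h(\nu)$, and the corresponding eigenvalues are distinct. If $2\nu\in\{0\}\cup\pm J_h$, then some solution of $\mathcal L_h\varphi=\nu^2\varphi$ lies outside $\mathcal R_h(\nu)$.
\end{lemma}

\begin{proof}
Since $\mathcal L_h$ does not increase the growth at $w=0$ or $\infty$, the space $\mathcal R_h(\nu)$ is the sum of its generalized eigenspaces. A generalized eigenfunction starting with $w^{\nu+j}$ has eigenvalue $(\nu+j)^2$. If $2\nu\notin\ep\Z$ these numbers are distinct, so the generalized eigenspaces are one-dimensional.

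In the second case, \eqref{ends} shows that the Wronskian of $\varphi_{\pm\nu}$ vanishes, so $\varphi_{-\nu}=\kappa\varphi_\nu$ with $\kappa\neq0$. The derivative of $\kappa\varphi_x-\varphi_{-x}$ at $x=\nu$ is then a solution containing the term $2\kappa\varphi_\nu\log w$.
\end{proof}

\subsection{Generic parameters}
The operator $\mathcal H$, the spaces $\mathcal F_C$ and the notion of matching make sense for all $(a,m)\in V_\CC\times\CC$, with $\Omega$ and $\ord$ kept fixed. We call $(a,m)$ \emph{generic} if it lies on none of the \emph{resonance hyperplanes}
\begin{equation}\label{res}
E(\mu+\beta)-E(\mu)=2\ip\la{\beta_0}+|\beta_0|^2-2mn=0,
\end{equation}
where $\la-a\in L^*$ is fixed and $\beta=(\beta_0,n)\in Q\setminus\{0\}$. In that case $2\nu_h(\mu)\notin\ep\Z$ for all $h$ and $\mu$.

For generic parameters, there is a unique triangular operator $\Psi_C$ with $x_0=1$ and $\mathcal H\Psi_C=\Psi_C\mathcal H_0$. Indeed, if $\sum U_\beta X^\beta$ is the expansion of $U$ in $C$, this equation reads
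\begin{equation}\label{rec}
\big(E(\mu)-E(\mu+\beta)\big)x_\beta(\la)=\sum_{\beta'\in Q_C\setminus\{0\}}U_{\beta'}x_{\beta-\beta'}(\la).
\end{equation}
We let $P_h(\nu)=\prod_{j\in J_h}(1+j/2\nu)$, and regard functions of $\mu$ as diagonal operators.

\begin{lemma}\label{wc}
For generic parameters, $f\in\mathcal F_C$ and $f'\in\mathcal F_{C'}$ match if and only if
\begin{equation}\label{wce}
P_h(\nu_h)^{-1}\Psi_C^{-1}f=P_h(-\nu_h)^{-1}\Psi_{C'}^{-1}f'.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, with $\nu=\nu_h(\mu)$, the pair
\begin{equation}\label{pair}
\big(P_h(\nu)\Psi_CX^\mu,\ P_h(-\nu)\Psi_{C'}X^\mu\big)
\end{equation}
matches. Start with $\varphi_\nu/(2\nu)^K$ on the string of $\mu$, and solve $(\mathcal H_h-E(\mu))\psi=-U'\psi$ on the other strings of $\mu+Q$ in order of height. Multiplication by $U'$ raises the height and preserves the spaces $\mathcal R_h$. On these strings $\mathcal H_h-E(\mu)$ is bijective on $\mathcal R_h$, by Lemma \ref{one} and genericity. So we obtain a solution with all strings in $\mathcal R_h$. By \eqref{ends}, its expansion at $w=0$ differs from $P_h(\nu)\Psi_CX^\mu$ by an eigenfunction that does not contain $X^\mu$. The first term of the lowest string of this difference would give a resonance, so the difference is zero. The same argument applies at $w=\infty$.

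Now consider linear combinations of the pairs \eqref{pair}, with finitely many $\mu$ below each height. They all match. Conversely, every matching pair is such a combination, since by Lemma \ref{one} we can remove its strings one by one in order of height. Finally, \eqref{wce} also characterizes these combinations, because the common value of its two sides is finite on each string.
\end{proof}

\subsection{Removing the roots outside $R_a$}
Denote the actual values of $(a,m)$ by $(a_0,m_0)$, where $m_0>0$. We mark objects attached to the multiplicity $k^\circ=k^{a_0}$ with a circle. For $h=(\al,s)$, let
$$G_{\al,s}=\prod_{j\in J_h}\frac{\Gamma(-\nu_h/M_\al)}{\Gamma(-(\nu_h+j/2)/M_\al)},$$
so that $G_{\al,s}/G_{\al,s-2}=P_h(\nu_h)$. With $s_\al$ the integer part of $\ip\al y$ for $y\in C$, define
$$N_C(\la,m)=\prod_{\al\in R\setminus R_{a_0}}G_{\al,s_\al}G_{\al,s_\al-1},\qquad
\Xi_C=\Psi_CN_C(\Psi_C^\circ)^{-1}.$$
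For $m\neq0$, the zeroes and poles of $N_C$ lie on countably many hyperplanes. By \eqref{int}, these avoid the points $(\la,m_0)$ with $\la\in a_0+L^*$. At a crossing, $s_\al$ changes from $s$ to $s-1$ and $s_{-\al}$ from $-s-1$ to $-s$. Hence
\begin{equation}\label{n1}
\frac{N_C}{N_{C'}}=\begin{cases}P_h(\nu_h)/P_h(-\nu_h),&\al\notin R_{a_0},\\ 1,&\al\in R_{a_0}.\end{cases}
\end{equation}
Together with Lemma \ref{wc}, this shows that for a dense set of parameters
\begin{equation}\label{mm}
f,\ f'\text{ match for }k^\circ\quad\Longleftrightarrow\quad\Xi_Cf,\ \Xi_{C'}f'\text{ match for }k.
\end{equation}

Since $\nu_h=-M_\al\beta_h(-\la/m)$, where $\beta_h$ is extended complex linearly, $N_C(\la,m)$ is unchanged when $C$ and the point $-\la/m$ are moved by the same symmetry of $k$ and $R_{a_0}$. For translations this gives $N_{C-v}(\la+mv,m)=N_C(\la,m)$. By the uniqueness of $\Psi_C$, we obtain
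\begin{equation}\label{tr}
T_v\Xi_C=\Xi_{C-v}T_v,\qquad v\in L,
\end{equation}
as an identity between meromorphic matrix entries. For reflections we find, using \eqref{n1}, the following fact. At a crossing with $\al\in R_{a_0}$ and $(k_h,k_h')\neq(0,0)$, the function $N_C$ is even in $\nu_h$ when $\la^\perp$ and $m$ are fixed.

The operators $\Psi_C$ and $\Psi_C^\circ$ may be singular at $(a_0,m_0)$, but the singularities cancel in $\Xi_C$.

\begin{proposition}\label{reg}
The matrix entries of $\Xi_C$ are holomorphic at $(a_0,m_0)$.
\end{proposition}

\begin{proof}
Near $(a_0,m_0)$, each entry is meromorphic, with poles in finitely many resonance hyperplanes through that point. Let $\Pi$ be one of them, given by \eqref{res}. Since $m_0\neq0$, we have $\beta_0\neq0$. Take a point $p\in\Pi$ that lies on no other resonance hyperplane and at which all $N_C(\la,m)$ are finite and non-zero. Such points are dense in $\Pi$, so it is enough to prove regularity at $p$. The normal of $\Pi$ determines $\beta$ up to a scalar. Hence all resonances at $p$ come from multiples of $\beta$. This is the reason for letting $m$ vary.

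We first find one alcove for which $\Xi_C$ is regular at $p$. If the zero set of $\beta$ is not a wall, then $\beta$ changes sign on some alcove $C$. No non-zero multiple of $\beta$ lies in $Q_C$, so $\Psi_C$ and $\Psi_C^\circ$ are regular by \eqref{rec}.

Otherwise, $\beta$ is a multiple of $\beta_h$ for some crossing $(C,h,C')$. As $(a_0,m_0)\in\Pi$, \eqref{int} gives $\al\in R_{a_0}$, so $k$ and $k^\circ$ agree on $h$. Define $\Psi_h$ as $\Psi_C$, but with $\mathcal H_h$ in place of $\mathcal H$. It is the part of $\Psi_C$ that preserves strings. Thus $\Phi=\Psi_C\Psi_h^{-1}$ has the entries of the identity along multiples of $\beta_h$. Its other entries are determined recursively by $\mathcal H\Phi=\Phi\mathcal H_h$, with denominators $E(\mu)-E(\mu+\beta')$ that are non-zero at $p$. Hence $\Phi$ is regular at $p$, and so is $\Phi^\circ=\Psi_C^\circ\Psi_h^{-1}$. We have
$$\Xi_C=\Phi\,\big(\Psi_hN_C\Psi_h^{-1}\big)\,(\Phi^\circ)^{-1}.$$
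If $k_h=k_h'=0$, the middle factor is $N_C$. If not, we may write $N_C=\phi(\nu_h^2,\la^\perp,m)$, with $\phi$ holomorphic at the relevant points. Since $\Psi_h\nu_h^2\Psi_h^{-1}=\mathcal L_h$, the middle factor is given on any finite segment of a string by
$$\frac1{2\pi\ti}\oint\phi(x,\la^\perp,m)(x-\mathcal L_h)^{-1}\,dx,$$
where we integrate over small circles around the eigenvalues at $p$. This is regular at $p$.

It remains to show that regularity passes from $C$ to $C'$ at any crossing. Given $n$, choose a Laurent polynomial $g$ in $w^{\ep}$, divisible by $D_h$, such that $g=1+\mathcal O(w^{-n})$ as $w\to\infty$. Then $f=X^\mu g$ matches itself for all parameters. By \eqref{mm}, $D_h\Xi_{C'}f=D_h\Xi_Cf$, and the right-hand side has regular coefficients. Dividing by $D_h$ in powers of $w^{-1}$, we find that $\Xi_{C'}f$ has regular coefficients. Any given coefficient of $\Xi_{C'}X^\mu$ agrees with that of $\Xi_{C'}f$ when $n$ is large.
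\end{proof}

\begin{corollary}\label{iso}
At $(a_0,m_0)$, the map $(f_C)\mapsto(\Xi_Cf_C)$ is a $\K$-linear isomorphism from $\hat\Theta_{m_0}^{k^\circ}(a_0,b)$ to $\hat\Theta_{m_0}^{k}(a_0,b)$.
\end{corollary}

\begin{proof}
The diagonal of $\Xi_C$ is $N_C$, so $\Xi_C^{-1}$ is also regular at $(a_0,m_0)$. By \eqref{tr}, it is enough to prove \eqref{mm} at this point. Each string of the image depends on finitely many strings of $(f,f')$. We may thus assume that $(f,f')$ is given by one function $w^{\nu_0}g\in\mathcal R_h^\circ(\nu_0)$.

Let $q_\nu$ be the Hermite interpolation polynomial in $w^{\ep}$ that agrees modulo $D_h^2$ with $\e((\nu_0-\nu)u)$ at $u=0$ and with $\e((\nu_0-\nu)(u-1/2))$ at $u=1/2$. Then $q_{\nu_0}=1$ and $w^\nu gq_\nu\in\mathcal R_h^\circ(\nu)$. By \eqref{mm}, the images of this deformed pair match for a dense set of parameters. On a given string, this means that they become equal after multiplication by $D_h$, and that the resulting Laurent polynomial satisfies certain linear conditions. Its degree is bounded and the conditions depend continuously on the parameters, so we may pass to the limit. The same argument applies to $\Xi_C^{-1}$.
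\end{proof}

\subsection{Dimensions at positive level}\label{proofs}
We can now prove Theorem \ref{red}. By Proposition \ref{heat}, Lemma \ref{gen} and Corollary \ref{iso}, the dimension is independent of $\tau$ and is unchanged when $k$ is replaced by $k^a$. By Lemma \ref{mod}, it is then also unchanged when $k$ is replaced by $k^b$. Since $(k^a)^b=k^{a,b}$, this proves Theorem \ref{red}, and hence Theorem \ref{main}(a).

For Theorem \ref{main}(c), let $k(\al,r,s)=2n$ if $r,s\in\ip\al L$ and $k(\al,r,s)=0$ otherwise. The group $W'$ generated by $\sigma_\al$, $\al\in R_{a,b}$, preserves \eqref{qp}. For these roots, let $\wp_\al$ and $\wp_\al'$ be Weierstrass's function and its derivative, with argument $\ip\al z$ and periods $\ip\al{L+\tau L}$. Take an entire solution $\vartheta\neq0$ of \eqref{qp} and a generic point $z_0$ near $0$. The functions $\wp_\al$, $\wp_\al'$ separate the points of $W'z_0$. Hence some polynomial $g$ in them equals $1$ at $z_0$ and $0$ on the rest of the orbit. Then $f=\sum_{\sigma\in W'}(\vartheta g)\circ\sigma$ is non-zero and $W'$-invariant. Let its poles have order at most $2n_0$. The functions
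$$f\cdot\Big(\sum_{\al\in R_{a,b}}\wp_\al\Big)^j,\qquad 0\leq j\leq n-n_0,$$
are linearly independent. At the mirrors $(\al,0,0)$, $\al\in R_{a,b}$, they are even with poles of order at most $2n$, and all their poles lie on translates of these mirrors. So they belong to $\Theta_m^{k^{a,b}}(a,b;\tau)$. By Theorem \ref{red}, $\dim\Theta_m^k(a,b;\tau)>n-n_0$.

\section{The level $m=0$}\label{zero}

When $m=0$, the operators $\Xi_C$ are not defined. We will instead use a convexity argument. Throughout this section, $m=0$, $k$ is $W$-invariant and $R_{a,b}=\emptyset$.

\subsection{Valuations}
Let
$$S=\bigoplus_{b'}\hat\Theta_0^k(a,b'),$$
where $b'$ runs through the orbit of $b$ modulo $L^*$ under the group generated by $\sigma_\al$, $\al\in R_a$. This is a finite-dimensional space over $\K$, on which $\mathcal H$ acts $\K$-linearly. For $\al\in R_a$, the reflection in any mirror $(\al,r,s)$ acts on $S$ by substitution, with the corresponding permutation of the alcoves. It maps the summand $b'$ to the summand $\sigma_\al b'$. Since $R_{a,b}=\emptyset$, it fixes no summand, so \emph{its trace is zero}.

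Assume that $S\neq0$. For $0\neq f\in S$ and $y\in C$, let $\val_f(y)$ be the minimum of $\mu(y)$ on the support of $f_C$. For a basis $f_1,\dots,f_n$ of $S$, let $\val_S(y)$ be the minimum of $\ord(\ip{\la_1+\dots+\la_n}y+d)$ over all terms $\e(\sum_j\ip{\la_j}{z_j}+d\tau)$ of the alternant $\det(f_{i,C}(z_j))$. A change of basis changes $\val_S$ by a constant. Both functions are concave on each alcove. The function $\val_S$ is $L$-periodic, and so is $\val_f$ for $f\in\hat\Theta_0^k(a,b)$.

\subsection{Behaviour at a wall}
\begin{lemma}\label{conc}
Consider a line that meets a wall transversally at a point $y$ of a facet, at which distinct strings have distinct heights. On this line, $\val_S$ extends to a concave function near $y$. If it is affine near $y$, then each $\val_f$ extends to a concave function near $y$.
\end{lemma}

\begin{proof}
Let $(C,h,C')$ be the crossing, and let $\bar f$ denote the lowest string of $f$. Order the exponents by height, and then by the power of $w$. By Gaussian elimination, $S$ has a basis $(f_i)$ such that the first exponents of the $f_{i,C}$ have distinct $\la$. We rescale it so that no two of the lowest strings differ by a non-zero shift in $d$. The $\bar f_i$ are linearly independent; let $\bar S$ be their span over $\CC$. No cancellation of lowest strings can occur in a $\K$-linear combination of the $f_i$. Hence every $\bar f$ lies in $\bar S$, up to a factor $\e(d\tau)$. Moreover, an operator on $S$ that does not lower heights induces an operator on $\bar S$, whose trace is the constant term of the original trace.

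Applying this to $\mathcal H$, we see that $\bar S$ is stable under $\mathcal L_h$. We split it into \emph{pieces}, according to the string and the generalized eigenvalue $\nu^2$. At $w=0$ and at $w=\infty$, each non-zero element of a piece has leading term $w^{\pm\nu}$. So the pieces have dimension at most two.

Near $y$, the valuations depend only on the lowest strings. They are continuous at $y$ and affine on each side. If $\bar f$ has leading exponents $\nu_0$ at $w=0$ and $\nu_\infty$ at $w=\infty$, then $\val_f$ is concave if and only if $\nu_0\leq\nu_\infty$. For a piece, let $\iota$ be the sum of its distinct leading exponents at $\infty$ minus the corresponding sum at $0$. Then $\val_S$ is concave if $\sum\iota\geq0$, and affine only if $\sum\iota=0$. Note that $\iota$ is the number of zeroes minus the number of poles, in $0<|w|<\infty$, of the Wronskian of the piece.

Suppose that $\al\notin R_a$. By \eqref{int} and Lemma \ref{one}, each piece is spanned by one function $\varphi_\nu$, for which both numbers \eqref{ends} are non-zero. Then all $\iota=0$, and any linear combination of such functions satisfies $\nu_0\leq\nu_\infty$.

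Suppose that $\al\in R_a$. The reflection $u\mapsto-u$ preserves each piece. So a piece has a basis with $p$ elements in $u^{-k_h}\CC\{u^2\}$ and $q$ elements in $u^{k_h+1}\CC\{u^2\}$. The order of its Wronskian at $u=0$ has the following lower bounds.
$$\begin{array}{c|ccccc}
(p,q)&(2,0)&(1,0)&(1,1)&(0,1)&(0,2)\\ \hline
\text{order}&1-2k_h&-k_h&0&k_h+1&2k_h+3
\end{array}$$
The order is thus at least $k_h(q-p)$, with strict inequality if $q>p$. Since the reflection has trace zero, $\sum(q-p)=0$. Hence the sum of the orders at $u=0$ is non-negative. The same holds at $u=1/2$, and there are no other poles. This gives $\sum\iota\geq0$.

If $\sum\iota=0$, then no piece has $q>p$, so all have $p=q=1$. Each piece is then spanned by an even and an odd eigenfunction, and is the full solution space of $\mathcal L_h\varphi=\nu^2\varphi$. By Lemma \ref{one}, $2\nu\notin\{0\}\cup\pm J_h$. So the piece has the basis $\varphi_{\pm\nu}$, all numbers \eqref{ends} are non-zero, and we obtain $\nu_0\leq\nu_\infty$ as before.
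\end{proof}

We can now prove Theorem \ref{main}(b). If it fails, then by Lemma \ref{gen} there is a non-zero $f\in\hat\Theta_0^k(a,b)$. Take a generic point $y_0\in V$, and a vector $v\in L$ not orthogonal to any root. The line $y_0+\mathbb Rv$ meets the walls only at points as in Lemma \ref{conc}. On this line, $\val_S$ is concave and periodic, hence constant. By Lemma \ref{conc}, $\val_f$ is then concave and periodic, hence constant. Near $y_0$ we have $\val_f(y)=\mu(y)$ for one exponent $\mu=(\la,d)$. Thus $\ord\ip\la v=0$, and so $\ip\la v=0$. The vectors $v$ span $V$, so $\la=0$ and $a\in L^*$. By Lemma \ref{mod}, the same argument gives $b\in L^*$. But then $R_{a,b}=R\neq\emptyset$, a contradiction.

\section{Comparison with Rosengren's spaces}\label{comp}

\subsection{Rank one}
Let $V=\mathbb R$, $L=\Z$ and $R=\{\pm2\}$, so that $M_\al=m\in\Z_{\geq0}$. The mirrors are the half-periods $(r+s\tau)/2$, and a multiplicity consists of four numbers $k_{rs}$, $r,s\in\{0,1\}$. In this case, we can treat all twists.

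\begin{proposition}\label{rk1}
Suppose that $(2a,2b)\notin\Z^2$. If $m\geq1$, then $\dim\Theta_m^k(a,b;\tau)=m$ for all $\tau$. If $m=0$, the dimension is at most $1$, and it is $0$ outside a discrete set.

If instead $(2a,2b)\in\Z^2$, the dimension is $\max\big(m,(m+|\kappa|)/2\big)$ for all $\tau$, where
$$\kappa=\sum_{r,s=0}^1\kappa_{rs},\qquad\kappa_{rs}=(-1)^{2ar+2bs+mrs+k_{rs}}\Big(k_{rs}+\frac12\Big).$$
\end{proposition}

\begin{proof}
In the first part, only the bound for $m=0$ is not contained in Theorem \ref{main}. For $f\neq0$, the Wronskian of $f(z)$ and $f(-z)$ is elliptic. At a half-period it is a multiple of the Wronskian of the even and odd parts of $f$, which is holomorphic by \eqref{qi}. So it is a constant, and it is non-zero because the two functions have different twists. It follows that the coefficient of $z^{-k_{00}}$ in $f$ is non-zero. Hence the dimension is at most $1$.

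In the second part, the space splits into the subspaces $f(-z)=\pm f(z)$. By \eqref{qp}, the function \eqref{qi} then has parity $\pm(-1)^{2ar+2bs+mrs}$. So \eqref{qi} says that the order of $f$ at the half-period is at least $\frac12\mp\kappa_{rs}$, which is an integer of that parity. The divisor of $f$ has degree $m$, and functions in one subspace differ by rational functions of $\wp$. Hence the two subspaces have dimensions $\max(0,(m\pm\kappa)/2)$.
\end{proof}

\subsection{The spaces $\Theta_n^{\mathbf k}$}
Let $(\gamma_0,\dots,\gamma_3)=(0,\frac\tau2,\frac{\tau+1}2,\frac12)$. The space $\Theta_n^{\mathbf k}$ of \cite[\S2.2]{r1} consists of the odd one-periodic meromorphic functions, holomorphic off $\frac16\Z+\frac\tau2\Z$, such that
$$f(z+\tau)=e^{-6\pi\ti n(\tau+2z)}f(z),\qquad f(z)+f(z+\tfrac13)+f(z-\tfrac13)=0$$
and $g_j(z+\frac13)\in z^{k_j}\mathcal M_{k_j}$. Here $g_j$ is the odd function $f(z+\gamma_j)$ for $j=0,3$ and $e^{6\pi\ti nz}f(z+\gamma_j)$ for $j=1,2$.

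Let $\omega=\e(1/3)$. We can write uniquely $f(z)=f_+(z)-f_+(-z)$, where $f_+(z+\frac13)=\omega f_+(z)$. Decomposing $g_j$ in the same way, we have
$$g_j(z+\tfrac13)=\omega g_{j,+}(z)-\omega^2g_{j,+}(-z),$$
so the local conditions say that $g_{j,+}\in z^{k_j}\mathcal M_{k_j}$. Let $\theta_j$ be the Jacobi theta function with periods $1$, $3\tau$ that vanishes at $3\gamma_j$. It has level one and a twist in $\frac12\Z^2$. With the exponential factor from \eqref{qi}, it is odd at its zeroes and even at the other half-periods. Since $\mathcal M_k=\mathcal M_{-k-1}$, the map
$$f\mapsto f_+(z/3)\prod_{j=0}^3\theta_j(z)^{-k_j}$$
is an isomorphism from $\Theta_n^{\mathbf k}$ to $\Theta_m^k(a,b;3\tau)$. Here $m=2n-\sum_jk_j$, $a\in\frac13+\frac12\Z$, $b\in\frac12\Z$, and the multiplicities are $\max(k_j,-k_j-1)$.

The functions $T_n^{(\mathbf k)}(x_1,\dots,x_m)$ depend rationally on a modular function $\zeta(\tau)$. By \cite[\S3.3]{r1}, $\dim\Theta_n^{\mathbf k}=m$ holds at $\tau$ if and only if $T_n^{(\mathbf k)}$ is not the zero function of $x_1,\dots,x_m$ at $\zeta(\tau)$. Proposition \ref{rk1} therefore gives the following form of Rosengren's theorem.

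\begin{corollary}
If $m\geq1$, then $\dim\Theta_n^{\mathbf k}=m$ for every $\tau$, and $T_n^{(\mathbf k)}$ is not the zero function for any value of $\zeta$ outside the cusps. If $m=0$, then $\Theta_n^{\mathbf k}=0$ except for finitely many values of $\zeta$, at which the dimension is $1$.
\end{corollary}

Exceptional values do occur. Letting $x=1$ in the formula for $T_0^{(-2,1,0,0)}(x)$ in \cite[\S2.8]{r1} gives
$$T_0^{(-2,1,0,1)}=\frac{3(2\zeta+1)^2(\zeta+2)(2\zeta^2+2\zeta+1)}{\zeta}.$$
This vanishes at $\zeta=(-1\pm\ti)/2$, which are not cusps. Thus, the discrete set in Theorem \ref{main}(b) cannot be omitted, and for $m=0$ the statement of \cite[Thm.~2.4]{r1} must be read generically in $\tau$.

\end{document}
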